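\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\diamond$\medskip}

\begin{document}

\title{{\bf Positive harmonic functions of non-reversible\\ random walks in planar random environments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract:}
\end{center}
We consider nearest-neighbour random walks on $\Z^2$ in a stationary
ergodic environment, assuming neither reversibility nor mixing. For
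doubly stochastic environments with zero mean drift we prove, under a
logarithmic moment condition, that every positive harmonic function is
constant. Nothing is assumed about the stream function, so the result
covers superdiffusive and transient walks. In particular, the Martin
boundaries of the randomly oriented Manhattan lattice and of the
Campanino--Petritis lattice are single points. For environments with an
invariant density we give a necessary and sufficient condition for this
strong Liouville property, and among elliptic environments we
characterize those with more than two independent positive harmonic
functions. The main tool is an isoperimetric inequality valid for every
irreducible nearest-neighbour chain on $\Z^2$.

\section{Introduction}

An irreducible homogeneous random walk on $\Z^d$ with bounded steps has
non-constant positive harmonic functions exactly when it has a drift
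\cite{CD,NS}. In a random environment, the standard tools give only part
of this picture. The entropy method applies to non-reversible walks
whose environment is stationary as seen from the particle \cite{BDKY},
but it concerns bounded or slowly growing functions. Positive functions
are usually treated through a Harnack inequality. For a divergence-free
drift, one is available when the stream function has bounded mean
oscillation, and slightly beyond this class even the bounded Liouville
theorem fails in the plane \cite{SSSZ}. For random divergence-free
drifts, the central limit theorem of \cite{KT} and the first-order
Liouville theorem of \cite{Fe} require a stationary stream function.

Randomly oriented lattices lie far outside these classes, because their
stream function fluctuates like the square root of the distance. When
the horizontal lines of $\Z^2$ are given independent directions, one
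obtains a discrete form of the model of \cite{MM}, proved to be
transient by Campanino and Petritis \cite{CP}. When the vertical lines
are also oriented, one obtains Redner's Manhattan lattice \cite{Re},
which is superdiffusive \cite{LTV} and was recently shown to be
transient by Bou-Rabee and Peres \cite{BP}. Transience raises the
question of the Martin boundary. De Loynes \cite{dL} studied the bounded
harmonic functions of partially oriented lattices. He also proved, by
Fourier estimates of the Green function, that the Martin boundary is
trivial for one deterministic lattice made of two oppositely oriented
half-planes. To our knowledge the question has remained open for both
random lattices, and a fortiori for general doubly stochastic
environments.

We answer it here. Under a logarithmic moment condition, a planar doubly
stochastic walk has a non-constant positive harmonic function if and
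only if travelling against its mean drift is exponentially unlikely.
When the mean drift vanishes there is no such function. The proof
attaches to each unit square an area, which measures how much positive
harmonic functions can differ on that square. Planarity bounds the total
area of a region by the square of its perimeter, measured with hitting
probabilities, and stationarity then forces all the areas to vanish. The
determinant identity behind this bound is a case of those of Chaiken
\cite{Ch} and Fomin \cite{Fo}. Combining a cyclically ordered family of
functions with Stokes' formula is an idea from Ivanov's work on Finsler
discs \cite{Iv}, where the functions are distances to boundary points.

Section 2 contains the definitions and statements, and Section 3 the
proofs. Oriented lattices and other examples are treated in Section 4.

\section{Model and results}

\subsection{Stationary environments}

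Throughout, $e$ ranges over the four unit vectors $\pm e_1,\pm e_2$. An
{\em environment} is a stochastic matrix $\om$ on $\Z^2$ with
$\om(x,y)=0$ whenever $|x-y|_1>1$. It is {\em elliptic} if all the
$\om(x,x+e)$ are positive, and {\em uniformly elliptic} if they are
bounded below by a deterministic positive constant. Let $F(x,y)$ be the
probability that the walk started at $x$ visits $y$ at some time
$n\ge0$, and set
\[
d(x,y)=-\log F(x,y),\qquad \rho(x,y)=d(x,y)+d(y,x).
\]
Both satisfy the triangle inequality, by the strong Markov property.

The environment is sampled from a law $\pee$ which is invariant and
ergodic under the group of translations of $\Z^2$. Our standing
assumption is
\begin{equation}\label{H}
\E[d(0,e)]<\infty\quad\mbox{for every } e.
\end{equation}
It implies almost sure irreducibility. It holds when the
$\log\om(0,e)$ are integrable, but it also allows one-way edges.

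By Kingman's theorem, for $x,y\in\Z^2$ the limit
\begin{equation}\label{alpha}
\alpha(x)=\lim_{n\to\infty}\frac1n\, d(y,y+nx)
\end{equation}
exists almost surely and in $L^1$. By the triangle inequality it does
not depend on $y$, so it is deterministic. It extends to a non-negative,
convex, positively homogeneous function on $\R^2$, the {\em Lyapunov
exponent} (see \cite{Ze} for i.i.d. environments). Hence
\[
\beta(x)=\alpha(x)+\alpha(-x)
\]
is a seminorm.

A field is called {\em stationary} if it is a measurable function of
$\om$ that commutes with translations.

\begin{definition}[Invariant density]\label{def1}
An invariant density is a stationary field $\varphi>0$ on $\Z^2$ with
$\E[\varphi(0)]=1$ and $\sum_x\varphi(x)\om(x,y)=\varphi(y)$ for all
$y$, such that $\varphi(0)\in L^r$ and all the $d(0,e)$ belong to
$L^{r'}$, for some conjugate exponents $r,r'\in[1,\infty]$. The
associated mean drift is
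\[
v=\E\Big[\varphi(0)\sum_e\om(0,e)\,e\Big].
\]
\end{definition}

The environment is {\em doubly stochastic} when one can take
$\varphi\equiv1$, and the moment condition is then just (\ref{H}). For
uniformly elliptic environments the moment condition is automatic, with
$r=1$.

\subsection{Positive harmonic functions}

Let $\HH$ be the cone of functions $h>0$ on $\Z^2$ such that
$h(x)=\sum_y\om(x,y)h(y)$ for all $x$, and let $N$ be the dimension of
its linear span. By optional stopping, every positive superharmonic
function $h$ satisfies
\begin{equation}\label{har}
-d(y,x)\le\log\frac{h(y)}{h(x)}\le d(x,y).
\end{equation}
So $\{h\in\HH:h(0)=1\}$ is compact for pointwise convergence. These sets
are the sections of a Borel set of pairs $(\om,h)$, which makes the
quantities defined from $\HH$ below measurable. By ergodicity, $N$ is
almost surely constant.

\begin{theorem}[Strong Liouville property]\label{thm1}
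Assume that there is an invariant density, with mean drift $v$. The
following are equivalent:
\begin{enumerate}
\item[(a)] almost surely, every positive harmonic function is constant;
\item[(b)] $\alpha\equiv0$;
\item[(c)] $\alpha(-v)=0$.
\end{enumerate}
In particular, (a) holds for every doubly stochastic environment that
satisfies (\ref{H}) and has zero mean drift.
\end{theorem}

Without an invariant density, we have the following.

\begin{theorem}[Dichotomy]\label{thm2}
Assume (\ref{H}) and that the environment is almost surely elliptic.
Then $N\ge3$ if and only if $\beta$ is a norm.
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item For a transient walk with Green function $G$, (a) implies that
$G(x,z)/G(0,z)\to1$ as $|z|\to\infty$, since every limit point of this
ratio lies in $\HH$. The full Martin boundary is then a single point.
\item Condition (c) is strictly weaker than $v=0$, and the value $N=2$
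does occur. Examples are given in Section 4.
\end{enumerate}

\subsection{An isoperimetric inequality}

Both theorems rest on a deterministic statement. For three sites
$x,y,w$, consider the compact convex set
\[
K(x,y,w)=\Big\{\Big(\frac{h(y)}{h(x)},\frac{h(w)}{h(x)}\Big):
h\in\HH\Big\}\subset(0,\infty)^2,
\]
and let $\nu$ be the measure $d\xi_1d\xi_2/(\xi_1\xi_2)$ on
$(0,\infty)^2$. A {\em triangle} of a unit square $S$ of $\Z^2$ is a
triple of distinct corners of $S$ in counterclockwise order.

\begin{definition}[Area of a square]
The area $a(S)$ is the maximum of $\nu(K(x,y,w))$ over the triangles
$(x,y,w)$ of $S$.
\end{definition}

The {\em rank} of a set of sites is the dimension of the space spanned
by the restrictions to it of the functions of $\HH$. A planar convex set
has measure zero exactly when it lies in a line. Therefore $a(S)=0$ if
and only if the set of corners of $S$ has rank at most $2$.

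A {\em loop} is a sequence of sites $\Gamma=(x_0,\dots,x_n)$ with
$x_n=x_0$, where consecutive sites need not be neighbours. Its length is
$\ell(\Gamma)=\sum_i\rho(x_i,x_{i+1})$. When adding loops, we identify
each with the formal sum of its steps $[x_i,x_{i+1}]$, with
$[y,x]=-[x,y]$ and $[x,x]=0$. The counterclockwise loop around $S$ is
written $\partial S$.

\begin{theorem}[Isoperimetric inequality]\label{thm3}
Let $\om$ be any irreducible environment and $R$ a finite set of unit
squares. If $\sum_{S\in R}\partial S=\Gamma_1+\dots+\Gamma_k$ for some
loops $\Gamma_j$, then
\[
\sum_{S\in R}a(S)\le\sum_{j=1}^k\ell(\Gamma_j)^2.
\]
\end{theorem}

\section{Proofs}

\subsection{Exit distributions from a box}

In this subsection $\om$ is a fixed elliptic environment and
$Q=\{-M,\dots,M\}^2$. Let $\partial Q$ be the set of sites outside $Q$
with a neighbour in $Q$. They lie on the boundary of the square
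$\widehat Q=[-M-1,M+1]^2$, which gives them a counterclockwise cyclic
order. Let $G_Q$ be the Green function of the walk killed on leaving
$Q$, and $H(x,z)>0$ the probability that the walk from $x\in Q$ exits at
$z\in\partial Q$. If $z'$ is the unique neighbour of $z$ in $Q$, then
\begin{equation}\label{last}
H(x,z)=G_Q(x,z')\,\om(z',z).
\end{equation}

Let each $x\in Q$ independently draw an arrow to a site chosen according
to $\om(x,\cdot)$. The configuration is a {\em forest} if it has no
directed cycle, an arrow from a site to itself counting as a cycle. In a
forest, the arrows lead from each $x\in Q$ to a site
$\mathrm{root}(x)\in\partial Q$. We write $\mathbf P_Q$ and
$\mathbf E_Q$ for probability and expectation conditioned on getting a
forest.

The identity in the next lemma is known \cite{Ch,Fo}. We include its
short proof.

\begin{lemma}\label{lem1}
For $x_1,x_2,x_3\in Q$ and distinct $z_1,z_2,z_3\in\partial Q$,
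\begin{equation}\label{forest}
\det\big(H(x_i,z_j)\big)=
\mathbf E_Q\Big[\det\big(\one_{\mathrm{root}(x_i)=z_j}\big)\Big].
\end{equation}
If $(x_1,x_2,x_3)$ is a triangle and $z_1,z_2,z_3$ are in
counterclockwise order, this is the $\mathbf P_Q$-probability that the
roots of the $x_i$ are $z_1,z_2,z_3$ in some order. In particular it is
non-negative.
\end{lemma}

\pf Consider the square matrix with columns indexed by
$Q\cup\{z_1,z_2,z_3\}$ whose rows are the restrictions to this set of
\[
\sum_y\om(x,y)(\delta_x-\delta_y)\quad(x\in Q),\qquad
\delta_{x_1},\quad\delta_{x_2},\quad\delta_{x_3}.
\]
By Schur's formula its determinant is $\det(I-\om|_Q)\det(H(x_i,z_j))$.
The determinant is linear in each $\om(x,\cdot)$, so it is the average
of its values over the arrow configurations. If a configuration has a
cycle, the rows along the cycle add up to zero. For a forest, the arrow
matrix on $Q$ is nilpotent, and Schur's formula gives the value
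$\det(\one_{\mathrm{root}(x_i)=z_j})$. The same argument shows that
$\det(I-\om|_Q)$ is the probability of getting a forest. This proves
(\ref{forest}).

Suppose that the three sites of a triangle have distinct roots. Their
paths in the forest are then disjoint. Joining the three sites by
segments to the centre of their unit square, we obtain three arcs in
$\widehat Q$ that run from this centre to the boundary and meet only at
the centre. Such arcs reach the boundary in the cyclic order in which
they leave the centre. So only cyclic permutations contribute to
(\ref{forest}), and cyclic permutations of three elements are even. \fin

The second consequence of planarity is a sign-change argument of the
kind used by Tutte \cite{Tu}.

\begin{lemma}\label{lem2}
Let $x,y\in Q$ be distinct and $c>0$. There are no four cyclically
ordered sites $z\in\partial Q$ at which $H(y,z)-cH(x,z)$ has the strict
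signs $+,-,+,-$.
\end{lemma}

\pf The function $f=G_Q(y,\cdot)-cG_Q(x,\cdot)$ satisfies
\[
f(w)=\one_{w=y}-c\one_{w=x}+\sum_{w'\in Q}f(w')\om(w',w),\qquad w\in Q.
\]
If a connected component $C$ of $\{f>0\}$ did not contain $y$, summing
over $w\in C$ would give
\[
\sum_{w\in C}f(w)\le\sum_{w'\in C}f(w')\sum_{w\in C}\om(w',w).
\]
This is impossible, because the walk can leave $C$ from at least one of
its sites. So $\{f>0\}$ is connected, and likewise $\{f<0\}$. By
(\ref{last}), the signs $+,-,+,-$ would give two disjoint paths in
$\widehat Q$ whose endpoints alternate on its boundary, which cannot
happen. \fin

\subsection{Proof of the isoperimetric inequality}

Assume first that $\om$ is elliptic, and take a box $Q$ containing the
squares of $R$ and the loops $\Gamma_j$. Let $\HH_Q$ be the cone of
non-zero combinations of the $H(\cdot,z)$ with non-negative
coefficients. Define $K_Q$ and $a_Q$ from $\HH_Q$ as $K$ and $a$ were
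defined from $\HH$. Define $d_Q,\rho_Q,\ell_Q$ from the hitting
probabilities of the walk killed on leaving $Q$. The functions of
$\HH_Q$ satisfy (\ref{har}) with $d_Q$ in place of $d$.

List the sites of $\partial Q$ counterclockwise as $z_1,\dots,z_m$, with
indices modulo $m$. We define a closed curve $(h_t)_{t\in\R/m\Z}$ in
$\HH_Q$ by
\[
h_{j+s}=(1-s)H(\cdot,z_j)+sH(\cdot,z_{j+1}),\qquad0\le s\le1.
\]
For $x,y,w\in Q$, put $u_x(t)=\log h_t(x)$ and
\[
B(x,y)=\oint u_x\,du_y,\qquad A(x,y,w)=\oint(u_y-u_x)\,d(u_w-u_x).
\]
Integration by parts shows that $B$ is antisymmetric and that
\begin{equation}\label{cocycle}
A(x,y,w)=B(x,y)+B(y,w)+B(w,x).
\end{equation}
So $B$ extends additively to formal sums of steps, and
\begin{equation}\label{stokes}
\sum_{S\in R}B(\partial S)=\sum_{j=1}^kB(\Gamma_j).
\end{equation}
We bound the left side from below and the right side from above.

\begin{lemma}\label{lem3}
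For every unit square $S$ of $Q$, $B(\partial S)\ge a_Q(S)$.
\end{lemma}

\pf Let $(x,y,w)$ be a triangle of $S$. The curve
$t\mapsto(h_t(y)/h_t(x),h_t(w)/h_t(x))$ traces the closed polygon with
vertices
\[
P_j=\Big(\frac{H(y,z_j)}{H(x,z_j)},\frac{H(w,z_j)}{H(x,z_j)}\Big),
\qquad1\le j\le m,
\]
and their convex hull is $K_Q(x,y,w)$. If $W(\xi)$ is the winding number
of this polygon around $\xi$, Green's formula gives
$A(x,y,w)=\int W\,d\nu$.

By Lemma \ref{lem1}, for $i<j<l$ the triple $(P_i,P_j,P_l)$ is
positively oriented or collinear. Its winding number is thus almost
everywhere the indicator function of its convex hull. Given such
indices, triangulate the abstract $m$-gon so that $\{i,j,l\}$ is one of
the faces. Then $W$ is the sum of the winding numbers of the faces.
Hence, almost everywhere, $W\ge0$, and $W\ge1$ on the convex hull of
$P_i,P_j,P_l$. These hulls cover $K_Q(x,y,w)$ by Carath\'eodory's
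theorem, so
\[
A(x,y,w)\ge\nu(K_Q(x,y,w))\ge0.
\]
By (\ref{cocycle}), $B(\partial S)$ is the sum of $A$ over the two
triangles cut out by either diagonal of $S$. We choose the diagonal so
that one of them achieves $a_Q(S)$. \fin

\begin{lemma}\label{lem4}
For every loop $\Gamma$ in $Q$, $|B(\Gamma)|\le\ell_Q(\Gamma)^2$.
\end{lemma}

\pf The range of $u_y-u_x$ is an interval of length at most
$\rho_Q(x,y)$. This function is monotone on each interval $[j,j+1]$. By
Lemma \ref{lem2}, it takes each value at most twice, apart from the
finitely many values it takes at integers. Its total variation is
therefore at most $2\rho_Q(x,y)$. In the definition of $A$ we may
subtract from $u_y-u_x$ the midpoint of its range, and we get
\[
|A(x,y,w)|\le\tfrac12\rho_Q(x,y)\cdot2\rho_Q(x,w).
\]
For $\Gamma=(x_0,\dots,x_n)$, (\ref{cocycle}) gives
$B(\Gamma)=\sum_iA(x_i,x_{i+1},x_0)$. Since
$\rho_Q(x_i,x_0)\le\ell_Q(\Gamma)$, the lemma follows. \fin

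Together with (\ref{stokes}), the two lemmata give
\begin{equation}\label{boxiso}
\sum_{S\in R}a_Q(S)\le\sum_{j=1}^k\ell_Q(\Gamma_j)^2.
\end{equation}

Now let $\om$ be only irreducible. We apply (\ref{boxiso}) to
$\om^\delta=(1-\delta)\om+\delta\om_{\rm srw}$, where $\om_{\rm srw}$ is
the kernel of the simple random walk, and mark the corresponding objects
with a superscript $\delta$. The matrix $I-\om|_Q$ is invertible, so
hitting and exit probabilities in $Q$ are continuous at $\delta=0$. In
particular $\ell_Q^\delta(\Gamma_j)\to\ell_Q(\Gamma_j)$, and each
$h\in\HH$ is the limit on $Q$ of the functions
$\sum_zH^\delta(\cdot,z)h(z)\in\HH_Q^\delta$. Every convex polygon
contained in $K(x,y,w)$ is thus a limit of convex polygons contained in
$K_Q^\delta(x,y,w)$, whence $a(S)\le\liminf_{\delta\to0}a_Q^\delta(S)$.
We obtain $\sum_Sa(S)\le\sum_j\ell_Q(\Gamma_j)^2$. Finally $d_Q$
decreases to $d$ as $Q$ increases to $\Z^2$, and Theorem \ref{thm3} is
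proved. \fin

\subsection{The Lyapunov exponent and the areas}

From now on $\om$ is random and satisfies (\ref{H}).

\begin{proposition}\label{prop1}
If $\beta$ is not a norm, then almost surely $a(S)=0$ for every unit
square $S$.
\end{proposition}

\pf We apply Theorem \ref{thm3} to regions stretched along a null
direction of $\beta$. Exchanging the coordinates if necessary, we may
assume that $\beta(1,s)=0$ for some $s\in\R$. Fix $\delta>0$.
Approximating $s$ by a rational number and then taking a large multiple,
we find $p=(k,l)\in\Z^2$ with
\[
k\ge1/\delta,\qquad\E[\rho(0,p)]\le\delta k.
\]
Let $m=\lceil\delta k\rceil\le2\delta k$. Let $R_n$ be the set of the
$kmn^2$ unit squares contained in the rectangles
\[
jp+[0,k]\times[0,mn],\qquad0\le j<n.
\]

Let $\Gamma$ be the loop that goes from $0$ to $(k,0)$ by horizontal
unit steps, then to $p$ by vertical unit steps, and returns to $0$ in
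one step. Write $\Gamma^z$ for its translate by $z$. Let $\Gamma_*$ be
the loop from $0$ made of $n$ steps $p$, then $mn$ steps $e_2$, then $n$
steps $-p$, then $mn$ steps $-e_2$. Adding the boundaries of the $n$
rectangles gives
\begin{equation}\label{bdry}
\sum_{S\in R_n}\partial S=\Gamma_*+\sum_{j=0}^{n-1}
\big(\Gamma^{jp}-\Gamma^{jp+mne_2}\big).
\end{equation}

With $c=2+2\E[\rho(0,e_2)]$ we have $\E[\ell(\Gamma_*)]\le cmn$, so
$\ell(\Gamma_*)\le2cmn$ with probability at least $1/2$. The lengths
$\ell_1,\dots,\ell_{2n}$ of the other loops in (\ref{bdry}) all have the
law of the integrable variable $\ell(\Gamma)$. Hence
$n^{-1}\max_j\ell_j\to0$ in probability, while $n^{-1}\sum_j\ell_j$ is
bounded in $L^1$. It follows that $n^{-2}\sum_j\ell_j^2\to0$ in
probability. By Theorem \ref{thm3}, for all large $n$,
\[
\pee\Big[\sum_{S\in R_n}a(S)\le5c^2m^2n^2\Big]\ge\frac13.
\]
On the other hand, the boundary of $R_n$ has $O(n)$ edges, so $(R_n)$ is
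a F\o lner sequence. By the mean ergodic theorem, the average of
$a(S)\wedge1$ over $R_n$ converges in probability to $\E[a(S)\wedge1]$.
Therefore
\[
\E[a(S)\wedge1]\le5c^2m/k\le10c^2\delta.
\]
As $c$ does not depend on $\delta$, the expectation is zero. \fin

Conversely, a positive Lyapunov exponent is always detected by $\HH$.
Define
\[
D(x,y)=\max_{h\in\HH}\log\frac{h(y)}{h(x)}.
\]
Since $1\in\HH$, (\ref{har}) gives $0\le D\le d$.

\begin{lemma}\label{lem5}
For every $x\in\Z^2$, $\alpha(x)\le\E[D(0,x)]$.
\end{lemma}

\pf Let $x\ne0$. The function $f_n=F(\cdot,nx)/F(0,nx)$ is positive,
superharmonic, and harmonic away from $nx$. By (\ref{har}), the sequence
$(f_n)$ is relatively compact and its limit points lie in $\HH$. So
$\limsup_n\log f_n(x)\le D(0,x)$. By stationarity,
\[
\E[\log f_n(x)]=\E[d(0,nx)]-\E[d(0,(n-1)x)],
\]
and the Ces\`aro means of this sequence tend to $\alpha(x)$. Since
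$\log f_n(x)\le d(0,x)$, the reverse Fatou lemma applies and gives the
result. \fin

\subsection{Proof of the strong Liouville property}

In Theorem \ref{thm1}, (a) implies (b) by Lemma \ref{lem5}, and (b)
clearly implies (c). Both converse implications use the following
notion.

A stationary field $\theta(x,y)$, indexed by ordered pairs of
neighbours, is {\em admissible} if almost surely
$\theta(x,y)=U(y)-U(x)$ for some function $U$ on $\Z^2$, and
\begin{equation}\label{super}
\sum_e\om(x,x+e)\big(\exp\theta(x,x+e)-1\big)\le0\quad\mbox{for all }x.
\end{equation}
The function $U$ need not be stationary. Condition (\ref{super}) says
that $\exp U$ is superharmonic.

\begin{lemma}\label{lem6}
If there is an invariant density and $\alpha(-v)=0$, then every
admissible field vanishes almost surely.
\end{lemma}

\pf By (\ref{har}) applied to $\exp U$, the increments of $U$ belong to
$L^{r'}$, and $U(x)-U(0)\le d(0,x)$. By stationarity,
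$\E[U(x)-U(0)]=\lambda\cdot x$ for some $\lambda\in\R^2$. It follows
that $\lambda\cdot x\le\alpha(x)$ on $\Z^2$, hence on $\R^2$. Taking
$x=-v$ gives $\lambda\cdot v\ge0$.

We claim that
\begin{equation}\label{divcurl}
\E\Big[\varphi(0)\sum_e\om(0,e)\theta(0,e)\Big]=\lambda\cdot v.
\end{equation}
The field $g_n(x)=n^{-2}\sum_{y\in\{1,\dots,n\}^2}(U(x+y)-U(x))$ is
stationary and in $L^{r'}$. The invariance of $\varphi$ gives
\[
\E\Big[\varphi(0)\sum_y\om(0,y)g_n(y)\Big]
=\E\Big[\sum_y\varphi(-y)\om(-y,0)g_n(0)\Big]=\E[\varphi(0)g_n(0)].
\]
So the left side of (\ref{divcurl}) is unchanged when $\theta(0,e)$ is
replaced by
\[
\theta(0,e)+g_n(e)-g_n(0)=n^{-2}\sum_{y\in\{1,\dots,n\}^2}\theta(y,y+e).
\]
By the ergodic theorem this tends to $\lambda\cdot e$, in $L^{r'}$ if
$r'<\infty$, and almost surely and boundedly if $r'=\infty$. This proves
(\ref{divcurl}).

From (\ref{super}) and (\ref{divcurl}) we deduce
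\[
\E\Big[\varphi(0)\sum_e\om(0,e)
\big(\exp\theta(0,e)-1-\theta(0,e)\big)\Big]\le-\lambda\cdot v\le0.
\]
Since $\exp t-1-t>0$ for $t\ne0$, we have $\theta(x,y)=0$ whenever
$\om(x,y)>0$. By irreducibility, $U$ is constant. \fin

\noindent{\bf Proof that (c) implies (b):} We build an admissible field
with $\E[\theta(0,e_1)]=\alpha(e_1)$ by averaging over distant targets.
This is a standard way to produce stationary cocycles; see
\cite{KRV,DH,GJR}. Let $V_n=\{1,\dots,n^2\}\times\{1,\dots,n\}$ and, for
neighbours $x,y$,
\[
\theta_n(x,y)=n^{-3}\sum_{z\in x+V_n}\big(d(x,z)-d(y,z)\big).
\]
This field is stationary, and each term of the sum is at most
$\rho(x,y)$ in absolute value. Each $F(\cdot,z)$ is superharmonic, so
$\theta_n$ satisfies (\ref{super}) by Jensen's inequality.

For fixed $x$, replacing $x+V_n$ by $V_n$ changes $\theta_n(x,y)$ by
$O(\rho(x,y)/n)$, and this replacement turns $\theta_n$ into a gradient.
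So the sum of $\theta_n$ along any fixed closed nearest-neighbour path
tends to $0$. By stationarity the expectations telescope along each row
of $V_n$, so that
\[
\E[\theta_n(0,e_1)]=n^{-3}\sum_{j=1}^n
\Big(\E[d(0,n^2e_1+je_2)]-\E[d(0,je_2)]\Big)\longrightarrow\alpha(e_1).
\]

The vectors $(\theta_n(0,e))_e$ are dominated by an integrable variable.
By the theorems of Dunford--Pettis and Mazur, some convex combinations
of them, with indices tending to infinity, converge in $L^1$ and almost
surely. The limit defines a stationary field $\theta$. It sums to zero
along closed paths, and it satisfies (\ref{super}) because this
condition is convex. So $\theta$ is admissible and
$\E[\theta(0,e_1)]=\alpha(e_1)$. Lemma \ref{lem6} gives $\alpha(e_1)=0$.
The same argument applies to the other three unit vectors, and
$\alpha\equiv0$ by subadditivity. \fin

\noindent{\bf Proof that (b) implies (a):} By Proposition \ref{prop1},
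the corners of every unit square have rank at most $2$. We show that
\[
\theta(x,y)=\tfrac12\big(D(x,y)-D(y,x)\big)
\]
is admissible. This is the midpoint of the range of $\log(h(y)/h(x))$
over $h\in\HH$.

Let $V$ be a finite set of rank at most $2$. The restrictions to $V$ of
the functions of $\HH$, normalized at one site of $V$, form a compact
segment, possibly a point. Let $h^+,h^-\in\HH$ give its endpoints. For
$x,y\in V$, the ratio $h(y)/h(x)$ is monotone along the segment, so its
extreme values are attained at $h^+$ and $h^-$. Thus
\begin{equation}\label{geom}
\theta(x,y)=\log\frac{\sqrt{h^+(y)h^-(y)}}{\sqrt{h^+(x)h^-(x)}},
\qquad x,y\in V.
\end{equation}
Applied to unit squares, (\ref{geom}) shows that the antisymmetric field
$\theta$ sums to zero around each of them. So it is a gradient.

Next we check that $V_x=\{x\}\cup\{y:\om(x,y)>0\}$ has rank at most $2$.
Consider the linear forms $L_e(h)=h(x+e)-h(x)$ on the span of $\HH$.
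When $e$ and $e'$ are perpendicular, the sites $x,x+e,x+e'$ lie on one
unit square. Since $1\in\HH$, the forms $L_e$ and $L_{e'}$ are then
linearly dependent. If $V_x$ had rank at least $3$, there would be two
independent forms $L_e,L_{e'}$ with $x+e,x+e'\in V_x$, and necessarily
$e'=-e$. Each of the other two forms would be a multiple of both $L_e$
and $L_{-e}$, hence zero. Harmonicity at $x$ would then read
\[
\om(x,x+e)L_e+\om(x,x-e)L_{-e}=0,
\]
contradicting independence.

We may therefore use (\ref{geom}) with $V=V_x$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{cs}
\sum_y\om(x,y)\sqrt{h^+(y)h^-(y)}\le\sqrt{h^+(x)h^-(x)},
\end{equation}
which is (\ref{super}). So $\theta$ is admissible, and it vanishes by
Lemma \ref{lem6}. Then (\ref{cs}) is an equality, so $h^+$ and $h^-$ are
proportional on $V_x$. Hence $V_x$ has rank $1$, which means that every
$h\in\HH$ is constant on $V_x$. By irreducibility, every $h\in\HH$ is
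constant. \fin

\subsection{Proof of the dichotomy}

Suppose first that $N\le2$. Then $\{h\in\HH:h(0)=1\}$ is a segment with
endpoints $h^+,h^-$, and with $u=\log(h^+/h^-)$ we have
\[
\sigma(x,y):=D(x,y)+D(y,x)=|u(y)-u(x)|.
\]
We know that $\sigma\le\rho$ and that $\rho(nx,ny)/n\to\beta(y-x)$ in
$L^1$. Lemma \ref{lem5} gives $\E[\sigma(nx,ny)]\ge n\beta(y-x)$. So
$\sigma(nx,ny)/n$ also tends to $\beta(y-x)$ in $L^1$.

Among the three distances between three real numbers, the largest is the
sum of the other two. Passing to the limit, the same holds for
$\beta(x),\beta(y),\beta(y-x)$ when $x,y\in\Z^2$, and then for all
$x,y\in\R^2$ by homogeneity and continuity. For a norm on $\R^2$,
however, the intermediate value theorem provides $x,y$ for which all
three equal $1$. So $\beta$ is not a norm.

The other half of Theorem \ref{thm2} follows from Proposition
\ref{prop1} and the next lemma.

\begin{lemma}\label{lem7}
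If $\om$ is elliptic and $N\ge3$, then $a(S)>0$ for some unit square
$S$.
\end{lemma}

\pf Choose sites $x_1,x_2,x_3$ and $h_1,h_2,h_3\in\HH$ with $h_j(0)=1$
and $c_0=|\det(h_j(x_i))|>0$. Fix a box $\Lambda=\{-b,\dots,b\}^2$,
$b\ge1$, containing the $x_i$, and let $Q$ be any larger box. On $Q$,
each $h_j$ is a convex combination of the functions
$f_z=H(\cdot,z)/H(0,z)$, $z\in\partial Q$. By multilinearity there are
$z_1,z_2,z_3$, in counterclockwise order, such that
\begin{equation}\label{detlow}
\big|\det\big(f_{z_j}(x_i)\big)\big|\ge c_0.
\end{equation}

Consider a forest in which the roots of the $x_i$ are $z_1,z_2,z_3$ in
some order. We modify it inside $\Lambda$ so that the three sites of
some triangle have these roots. Among the paths starting from the $x_i$,
take the one ending at $z_j$ and let $y_j$ be its last site in
$\Lambda$. The $y_j$ are distinct sites of the boundary cycle of
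$\Lambda$. Cut this cycle into three arcs, each containing one $y_j$.
Add the interior of $\Lambda$ to an arc that contains a site other than
a corner. This partitions $\Lambda$ into three connected sets
$\Lambda_j\ni y_j$. The two other arcs are joined by an edge of the
cycle. The unit square of $\Lambda$ on this edge has a corner in the
interior of $\Lambda$, so it meets all three sets.

Redraw the arrows at the sites of $\Lambda\setminus\{y_1,y_2,y_3\}$ so
that each $\Lambda_j$ becomes a tree directed towards $y_j$. The path
from $y_j$ to $z_j$ is unchanged, because it does not return to
$\Lambda$. A path starting outside $\Lambda$ is either unchanged or
enters $\Lambda$. So the new configuration is a forest, and all sites of
$\Lambda_j$ have root $z_j$.

This map on forests is at most $5^{|\Lambda|}$-to-one. It multiplies
probabilities by at least $\kappa^{|\Lambda|}$, where $\kappa>0$ is the
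minimum of the $\om(x,x+e)$ over $x\in\Lambda$. By Lemma \ref{lem1},
\[
\big|\det\big(H(x_i,z_j)\big)\big|\le(5/\kappa)^{|\Lambda|}
\sum_{(w_1,w_2,w_3)}\det\big(H(w_i,z_j)\big),
\]
where the sum runs over the triangles in $\Lambda$. Dividing by
$\prod_jH(0,z_j)$ and using (\ref{detlow}), we get
\[
\sum_{(w_1,w_2,w_3)}\det\big(f_{z_j}(w_i)\big)\ge
c_0(\kappa/5)^{|\Lambda|},
\]
and the right side does not depend on $Q$. Let $Q$ increase to $\Z^2$.
By (\ref{har}) for $d_Q$, the three functions $f_{z_j}$ converge along a
subsequence to elements of $\HH$. The inequality persists in the limit,
so some triangle in $\Lambda$ has rank $3$. \fin

\section{Examples}

{\bf 1. Manhattan lattices:} Let $(\eps_j)_{j\in\Z}$ and
$(\eta_i)_{i\in\Z}$ be stationary ergodic sequences of signs,
independent of each other. From $(i,j)$ the walk moves to $(i+\eps_j,j)$
or $(i,j+\eta_i)$, each with probability $1/2$. This environment is
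ergodic and doubly stochastic, with
$v=\frac12(\E[\eps_0],\E[\eta_0])$.

Let $L$ be the least integer such that each sequence takes both values
on $\{2,\dots,L\}$ and on $\{-L,\dots,-2\}$, and assume $\E[L]<\infty$.
Four suitable lines form a directed rectangle in $[-L,L]^2$ that
surrounds $[-1,1]^2$. From $0$ the walk can follow its horizontal line
to the rectangle, go around to the point where the horizontal line of
$e$ enters it, and follow that line to $e$. Hence
$d(0,e)\le11L\log2$, and (\ref{H}) holds.

By Theorem \ref{thm1}, if the two sequences are centred, then almost
surely all positive harmonic functions are constant. For independent
fair signs, $L$ has exponential tails and the walk is transient
\cite{BP}. So {\em the Martin boundary of the randomly oriented
Manhattan lattice is almost surely a single point.}\\

\noindent{\bf 2. Horizontally oriented lattices:} From $(i,j)$ the walk
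now moves to $(i+\eps_j,j)$ or $(i,j\pm1)$, each with probability $1/3$.
Define $L$ from $\eps$ alone. If $\E[L]<\infty$, (\ref{H}) holds as
above, and $v=\frac13\E[\eps_0]e_1$. For centred orientations, Theorem
\ref{thm1} shows that all positive harmonic functions are constant. This
includes the transient lattice of \cite{CP}.

The conclusion persists for i.i.d. signs with
$1/2<\pee[\eps_0=1]<1$, although $v\ne0$. To see this, fix $b\ge1$.
Almost surely there is a $j$ such that the lines at heights
$j-b,\dots,j+b$ all point left. Start the walk at $(0,j)$ and let it
cross each allowed edge at rate $1$, which does not change $F$. Its
vertical coordinate is a simple random walk, and stays in this strip up
to time $2n$ with probability at least $c_b\exp(-Cn/b^2)$, where $C$ is
an absolute constant. Independently, at least $n$ horizontal jumps occur
by that time with probability tending to $1$. On these two events the
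walk comes within $b$ vertical steps of $(-n,j)$. By (\ref{alpha}),
$\alpha(-e_1)\le C/b^2$. As $b$ is arbitrary, $\alpha(-v)=0$.\\

\noindent{\bf 3. Ice configurations:} Take any stationary ergodic
orientation of the edges of $\Z^2$ with two incoming and two outgoing
edges at each site, and fix $0<q<1$. The walk takes each outgoing edge
with probability $q/2$, and crosses each incoming edge backwards with
probability $(1-q)/2$. This environment is uniformly elliptic and doubly
stochastic. If each edge is equally likely to point either way, then
$v=0$ and all positive harmonic functions are constant, whatever the
fluctuations of the associated height function.\\

\noindent{\bf 4. An environment with $N=2$:} Let $(p_i)_{i\in\Z}$ be
i.i.d. and uniform on $\{1/2,2/3\}$. From $(i,j)$ the walk moves right
with probability $p_i/2$, left with probability $(1-p_i)/2$, and up or
down with probability $1/4$ each. Define $(\pi_i)_{i\in\Z}$ by $\pi_0=1$
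and $\pi_i/\pi_{i-1}=(1-p_i)/p_i$. Then $h(i,j)=\sum_{k\ge i}\pi_k$ is
finite, positive, harmonic and not constant, so $N\ge2$.

For every $b$ there is a vertical strip of width $2b+1$ on which the
walk is the simple random walk. It travels a distance $n$ along this
strip, in either direction, with probability at least
$c_b\exp(-Cn/b)$. So $\beta(e_2)=0$, and $N=2$ by Theorem \ref{thm2}.\\

\noindent{\bf 5. Symmetric laws:} Suppose that the environment is
uniformly elliptic and that its law is invariant under $x\mapsto-x$, so
that $\beta=2\alpha$. Then $d(x,y)\le C|x-y|_1$, and applying
(\ref{alpha}) to a finite net of directions shows that
$d(0,z)=\alpha(z)+o(|z|)$. The walk leaves every box, so some $z$ with
$|z|_\infty=n$ has $F(0,z)\ge1/(8n)$. Hence $\alpha$ vanishes in some
direction, and Theorem \ref{thm2} gives $N\le2$. No invariant density
and no smallness of the disorder is needed here.

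\section{Comments}

Stationarity cannot be replaced in Theorem \ref{thm1} by the vanishing
of the spatial average of the drift. In Example 1, take $\eps_j=1$ if
and only if $j\ge0$, and $\eta_i=1$ if and only if $i\ge0$, and average
the kernel with that of the simple random walk. The result is uniformly
elliptic and doubly stochastic. The probability of eventually staying in
the first quadrant is a non-constant bounded harmonic function.

When $\alpha\equiv0$ in an elliptic environment without an invariant
density, our results give $N\le2$ but do not decide between $N=1$ and
$N=2$. This is so even for i.i.d. environments, where we expect $N=1$.
When $\beta$ is a norm, we do not describe the Martin boundary. Finally,
Lemmata \ref{lem1} and \ref{lem2} depend on planarity, so the proof does
not apply to walks with longer jumps or in higher dimensions.

\end{document}
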